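\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\begin{center}
ON POWER MAPS AND THE HOMOTOPY TYPE\\ OF DEFINABLY COMPACT GROUPS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
ABSTRACT. We give a short proof of Baro's theorem that a definably connected
definably compact group $G$, definable in an o-minimal expansion of a real closed
field, has the homotopy type of the Lie group $G/G^{00}$. The power maps show that
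the preimage in $G$ of a small ball of $G/G^{00}$ has trivial homotopy groups, and
the theorem follows by extending maps over simplices. Neither the decomposition of
$G$ into abelian and semisimple parts nor compact domination is used. We also give
a short proof that the o-minimal and classical LS-categories agree.
\end{quote}

\section{Introduction}

Let $\cR$ be an o-minimal expansion of a real closed field $R$. In \cite{Ba},
E. Baro compared the homotopy theory of sets and groups definable in $\cR$ with
that of their real counterparts. The purpose of this note is to simplify the
proofs of those comparisons.

The first one concerns the Lusternik--Schnirelmann category. For a space $X$, one
has $\cat(X)\leq m$ when $X$ is a union of $m+1$ open sets whose inclusions in $X$
are homotopic to constant maps. If the sets and homotopies are required to be
definable, one obtains the o-minimal category $\cat(X)^{\cR}$. The following is
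proved in Section \ref{s:cat}.

\begin{teo}[{\cite[Thm.1.1]{Ba}}]\label{t:cat}
The equality $\cat(X)^{\cR}=\cat(X(\RR))$ holds for every set $X$ which is
semialgebraic without parameters.
\end{teo}

Now let $\cR$ be sufficiently saturated. By the solution of Pillay's conjecture
\cite{Pi,BOPP,HPP}, a definably compact group $G$ has a canonical quotient
$\LL(G)=G/G^{00}$ which is a compact Lie group. The main theorem, proved in
Section \ref{s:groups}, identifies the homotopy types of the two groups.

\begin{teo}[{\cite[Thm.1.2]{Ba}}]\label{t:main}
Suppose that the definable group $G$ is definably connected and definably compact,
and that its underlying set is semialgebraic without parameters. Then the spaces
$G(\RR)$ and $\LL(G)$ have the same homotopy type.
\end{teo}

\begin{cor}[{\cite[Cor.1.3]{Ba}}]\label{c:iff}
Two definably connected definably compact groups $G$ and $H$ have the same
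definable homotopy type exactly when $\LL(G)$ and $\LL(H)$ have the same homotopy
type.
\end{cor}

The earlier proofs follow two routes. The first writes $G$ as an almost direct
product of an abelian and a semisimple group. In \cite{Ba} this is combined with
the very good reduction of semisimple groups, the computation of $\pi_n(G)$ in
\cite{BMO}, the o-minimal Whitehead theorem and a splitting theorem of Borel, whose
definable version was later obtained by M. Mamino \cite{Ma}. The second route starts
from compact domination, which implies that $G^{00}$ is a decreasing intersection
of definably contractible sets \cite{Be09}. From this, A. Achille and A. Berarducci
\cite{AB} compare $G$ with $\LL(G)$ through an o-minimal Vietoris--Smale theorem.
The work of A. Berarducci and M. Mamino \cite{BM}, independent of \cite{Ba}, uses
both the decomposition and compact domination.

We use none of these results. The key property of $G^{00}$ for us is algebraic:
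it is uniquely divisible. We derive this in a few lines from the papers that solve
Pillay's conjecture, on which the proofs above also rest. Let $V_r\subset G$ be the
preimage of the ball of radius $r$ about the identity of $\LL(G)$. By saturation,
the map $x\mapsto x^k$ is a homeomorphism $V_r\to V_{kr}$ for small $r$. On homotopy
groups it is $k$ times the inclusion. Hence the inclusion induces isomorphisms, and
the homotopy groups are divisible. But the inclusion factors through a definable
set, so the first nonzero homotopy group would also be finitely generated.
Therefore they all vanish.

The argument ``divisible and finitely generated, hence zero'' is due to
A. Berarducci, M. Mamino and M. Otero, who applied it to the higher homotopy groups
of an abelian definable group \cite[Cor.3.3]{BMO}. What appears to be new is its
local use on the sets $V_r$, where commutativity is not needed and where the power
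maps also supply the finite generation. The vanishing itself can be deduced from
compact domination by \cite{AB}. Our construction of maps one skeleton at a time
goes back to Smale \cite{Sm} and is also the method of \cite{AB}; here the group
law makes it very short. The proof of Theorem \ref{t:cat} rests on
G. W. Whitehead's classical description of the category.

\section{Notation and preliminaries}

Definable means definable in $\cR$ with parameters. All definable maps are
continuous, and $I=[0,1]$. We use the basic o-minimal topology of \cite{vdD}, in
particular the triangulation theorem. As usual, a definable group is embedded in
some $R^p$ so that its group topology is the induced one. This convention applies
to the underlying set in Theorem \ref{t:main}; the group law need not be
semialgebraic. Definably compact then means closed and bounded.

We write $[X,Y]$, $[X,Y]^{sa}$ and $[X,Y]^{\cR}$ for the sets of classical,
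semialgebraic and definable homotopy classes of maps.

\begin{fact}[{\cite[Cor.3.3]{BO}, \cite[Ch.III, \S\S4--5]{DK}}]\label{f:transfer}
Let $F$ be a real closed subfield of both $R$ and $\RR$, and let $X$ and $Y$ be
semialgebraic over $F$. Extension of scalars gives bijections
$$[X(R),Y(R)]^{\cR}\longleftarrow [X(F),Y(F)]^{sa}\longrightarrow [X(\RR),Y(\RR)].$$
\end{fact}

These bijections respect identities and composition. So $X(R)$ and $Y(R)$ are
definably homotopy equivalent if and only if $X(\RR)$ and $Y(\RR)$ are homotopy
equivalent.

Let $V$ be any subset of $R^p$. A definable map into $V$ is a definable map into
$R^p$ with image contained in $V$. The definable maps into $V$ from the standard
closed simplices $\Delta^n\subset R^{n+1}$ form a simplicial set $S(V)$. It is a Kan
complex, because a simplex retracts semialgebraically onto each of its horns. We
write $\pi_n(V)$ and $H_n(V)$ for its homotopy and integral homology groups. The
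\emph{components} of $V$ are its classes under connection by definable paths. A
definable set has finitely many components, and they are definable.

The classical theory of Kan complexes \cite{May} gives the following.
\begin{itemize}
\item[(K1)] $\pi_n(V\times V')=\pi_n(V)\times\pi_n(V')$.
\item[(K2)] If $V$ has one component, $\pi_i(V)=0$ for $1\leq i<n$, and $\pi_n(V)$
is abelian, then the natural Hurewicz map $\pi_n(V)\to H_n(V)$ is an isomorphism.
\item[(K3)] If $V$ has one component and $\pi_n(V)=0$ for all $n\geq1$, then every
definable map $\partial\Delta^n\to V$ extends to a definable map $\Delta^n\to V$.
\end{itemize}
For definable $V$, the groups $H_n(V)$ are by definition the o-minimal singular
homology groups.

\begin{fact}[\cite{Wo,EW}]\label{f:homology}
If $D$ is a closed and bounded definable set, then $H_n(D)$ is isomorphic to the
simplicial homology of a triangulation of $D$. In particular, it is finitely
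generated.
\end{fact}

Finally, we state what we need from the solution of Pillay's conjecture. Here
$\cR$ is sufficiently saturated.

\begin{fact}\label{f:pillay}
Let $G$ be a definably compact group.

\emph{(i) \cite{Pi,BOPP}} There is a smallest type-definable subgroup $G^{00}$ of
bounded index, and it is normal and open. Declare a subset of $\LL(G)=G/G^{00}$
closed when its preimage is type-definable. Then $\LL(G)$ is a compact Lie group,
connected if $G$ is definably connected. If $G$ is abelian, then $G^{00}$ is
divisible.

\emph{(ii) \cite[Cor.4.3, Thm.8.1]{HPP}} If $G$ is definably connected, then some
complete type over $R$ concentrated on $G$ is fixed by all left translations by
elements of $G^{00}$.
\end{fact}

\section{LS-category of semialgebraic sets}\label{s:cat}

In this section we express the inequality $\cat(X)\leq m$ in terms of homotopy
sets, so that Fact \ref{f:transfer} applies to it directly. Given $x_0\in X$, put
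$$T_m=\{(y_0,\ldots,y_m)\in X^{m+1}: y_i=x_0\text{ for some }i\}.$$
The next lemma is Whitehead's criterion \cite[Thm.1.55]{CLOT}. We check that its
proof is valid definably.

\begin{lema}\label{l:wedge}
Let $X$ be a definably connected definable set and $x_0\in X$. Then
$\cat(X)^{\cR}\leq m$ if and only if the diagonal $X\to X^{m+1}$ is definably
homotopic to a map into $T_m$. For a connected real semialgebraic set, the same
holds with arbitrary open sets and continuous maps.
\end{lema}

\begin{proof}
One argument proves both statements. Suppose that $(h_0,\ldots,h_m):X\to T_m$ is
homotopic to the diagonal in $X^{m+1}$. Let $O$ be the open star of $x_0$ in a
triangulation having $x_0$ as a vertex. The open sets $U_i=h_i^{-1}(O)$ cover $X$.
The inclusion of $U_i$ in $X$ is homotopic to $h_i|_{U_i}$, which is null-homotopic
because $O$ is contractible.

Conversely, let $U_0,\ldots,U_m$ be an open cover with homotopies
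$H_i:U_i\times I\to X$ from the inclusions to constants. As $X$ is path connected,
we may take all these constants to be $x_0$. Define
$$d_i(x)=\min\{1,\operatorname{dist}(x,X\setminus U_i)\},\qquad d=\max_i d_i>0,
\qquad \lambda_i=\max\{0,2d_i/d-1\},$$
with $d_i=1$ if $U_i=X$. Put $K_i(x,t)=H_i(x,t\lambda_i(x))$ for $x\in U_i$, and
$K_i(x,t)=x$ otherwise. This map is continuous, since $\lambda_i$ vanishes on the
open set $\{d_i<d/2\}$, which contains $X\setminus U_i$. For every $x$ some
$\lambda_i(x)$ equals $1$. Hence $(K_0,\ldots,K_m)$ deforms the diagonal into $T_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cat}]
Let $F$ be the field of real algebraic numbers. The components of $X$ are open in
$X$ and semialgebraic over $F$, and their real points are the components of
$X(\RR)$. In both settings $\cat+1$ is additive over components, because a set
contractible in $X$ lies in one of them. So we may assume that $X$ is definably
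connected. Take $x_0\in X(F)$. By Lemma \ref{l:wedge}, in either setting
$\cat\leq m$ means that the class of the diagonal lies in the image of
$[X,T_m]\to[X,X^{m+1}]$. By Fact \ref{f:transfer}, this holds definably over $R$
exactly when it holds topologically over $\RR$.
\end{proof}

\section{Homotopy types of definably compact groups}\label{s:groups}

From now on $\cR$ is sufficiently saturated, and we fix an embedding of the field
$\RR$ in $R$. Let $L$ be a compact connected Lie group, with the distance $d$ of a
bi-invariant Riemannian metric. Write $|a|=d(a,e)$ and $B_r=\{a\in L:|a|<r\}$. All
radii and error bounds below are positive real numbers. We have
$|ab|\leq|a|+|b|$. Moreover, the geodesics through $e$ are the one-parameter
subgroups, so if $\eta$ is the injectivity radius then
\begin{equation}\label{e:power}
|a^k|=k|a|\qquad\text{whenever } k|a|<\eta .
\end{equation}

\begin{deff}
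Let $X$ be a closed and bounded definable set. A map $q:X\to L$ is
\textbf{standard} if its fibres are open in $X$ and the preimages of closed sets are
type-definable. An \textbf{infinitesimal extension} of $L$ is a definably compact
group $G$ with a standard surjective homomorphism $\pi:G\to L$ whose kernel is
uniquely divisible. The last condition means that $p_k:x\mapsto x^k$ is a bijection
of the kernel for every $k\geq1$.
\end{deff}

Theorem \ref{t:main} will be a special case of the following.

\begin{teo}\label{t:ext}
Any two infinitesimal extensions of $L$ are definably homotopy equivalent.
\end{teo}

We begin with the two examples to be compared. By Chevalley's theorem, $L$ is
isomorphic to a real algebraic subgroup of an orthogonal group \cite[Ch.3]{OV}. Fix
such a presentation, and let $L(R)$ be the group of its $R$-points. Part (a) of the
next lemma is known \cite[Lem.2.12]{BPP}. The direct proof below adapts arguments
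from \cite[\S4]{Be07}.

\begin{lema}\label{l:examples}
\emph{(a)} If $G$ is definably connected and definably compact, then the projection
$G\to\LL(G)$ is an infinitesimal extension.

\emph{(b)} The standard part map $\st:L(R)\to L$ is an infinitesimal extension.
\end{lema}

\begin{proof}
(a) By Fact \ref{f:pillay}(i), only unique divisibility has to be proved. Suppose
that $g\in G^{00}$ has finite order $k>1$. By definable choice there is a definable
set $Y$ of representatives for the cosets $\langle g\rangle x$. The sets
$Y,gY,\ldots,g^{k-1}Y$ partition $G$ and are permuted cyclically by $g$. So $g$
fixes no type, against Fact \ref{f:pillay}(ii). Thus $G^{00}$ is torsion free.

Let $z\in G^{00}$, and let $A$ be the centre of the centralizer of $z$. This is a
definably compact abelian group containing $z$. The group $E=A\cap G^{00}$ is
type-definable of bounded index in $A$, so it contains $A^{00}$, and $E/A^{00}$ is
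a closed subgroup of $\LL(A)$. Since $E$ is torsion free abelian and $A^{00}$ is
divisible, $E/A^{00}$ is torsion free. A torsion free compact Lie group is trivial,
so $z\in A^{00}$. Hence, given $k$, we have $z=w^k$ for some
$w\in A^{00}\subset G^{00}$. If also $z=x^k$ with $x\in G^{00}$, then $x$
centralizes $z$ and so commutes with $w$. Then $(xw^{-1})^k=e$, and $x=w$.

(b) The group $L(R)$ is closed and bounded, and $\st$ is a surjective homomorphism
with open fibres. For closed $C\subset L$, the set $\st^{-1}(C)$ is defined by the
conditions $\|x-a\|>t$, one for each closed Euclidean ball with rational centre $a$
and rational radius $t$ that misses $C$. So $\st$ is standard.

The map $p_k$ is a local homeomorphism of $L$ at $e$. Hence for every small enough
real $\varepsilon>0$ there is a real $\delta>0$ such that each $y\in L$ with
$\|y-e\|<\delta$ has exactly one $k$-th root $x$ with $\|x-e\|<\varepsilon$. This
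first order statement also holds in $L(R)$. If $y\in\ker(\st)$, it applies for all
these $\varepsilon$, and by uniqueness the root does not depend on $\varepsilon$.
So $y$ has exactly one $k$-th root in $\ker(\st)$.
\end{proof}

Now fix an infinitesimal extension $\pi:G\to L$, and put
$$N=\ker\pi,\qquad V_r=\pi^{-1}(B_r).$$
Note that $V_rV_s\subset V_{r+s}$. We record two consequences of saturation.
\begin{itemize}
\item[(S1)] If $q:X\to L$ is standard and $C\subset O\subset L$, with $C$ closed and
$O$ open, then there is a closed definable set $D$ with
$q^{-1}(C)\subset D\subset q^{-1}(O)$. In particular, for $r<s$ there is a closed
definable $D$ with $V_r\subset D\subset V_s$.
\item[(S2)] Every definable set containing $N$ contains some $V_r$.
\end{itemize}
For (S1), separate the disjoint type-definable sets $q^{-1}(C)$ and
$q^{-1}(L\setminus O)$ by a definable set. Taking its closure does not change its
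image under $q$, because the fibres are open. For (S2), observe that $N$ is the
decreasing intersection of the type-definable sets $\pi^{-1}(\overline{B}_{1/j})$.

\begin{lema}\label{l:power}
For each $k\geq2$ there is $\rho_k>0$ such that, for $r\leq\rho_k$, the map $p_k$
induces an isomorphism $S(V_r)\to S(V_{kr})$.
\end{lema}

\begin{proof}
If every $\pi^{-1}(\overline{B}_{1/j})$ contained two distinct elements with the
same $k$-th power, then by saturation so would $N$. Hence $p_k$ is injective on
some $V_s$, and we may assume $ks<\eta$. By (S1), take a closed definable $D$ with
$V_{s/2}\subset D\subset V_s$. As $D$ is closed and bounded, $p_k$ is a definable
homeomorphism of $D$ onto $p_k(D)$ \cite[Ch.6, \S1]{vdD}. This image contains
$p_k(N)=N$, so by (S2) it contains some $V_\delta$.

Let $r\leq\rho_k:=\min\{s/2,\delta/k\}$. Then $V_r\subset D$ and
$V_{kr}\subset p_k(D)$. By (\ref{e:power}), an element $x\in D$ lies in $V_r$ if and
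only if $x^k\in V_{kr}$. So the definable homeomorphism $p_k|_D$ carries $V_r$ onto
$V_{kr}$.
\end{proof}

\begin{lema}\label{l:connected}
Every $V_r$ has exactly one component.
\end{lema}

\begin{proof}
Let $W_r$ be the component of $e$ in $V_r$, and take a definable $D$ with
$N\subset D\subset V_r$. The group $N$ permutes the components of $V_r$ by left
translation. The orbit of $W_r$ consists of the components that meet $N$, and it is
finite because $D$ has finitely many components. A divisible group acts trivially
on a finite set, so $N\subset W_r$. The components of $D$ that meet $N$ therefore
lie in $W_r$. Their union is definable, so by (S2) the set $W_r$ contains some
$V_\varepsilon$.

Given $x\in V_r$, apply this to $s=r-|\pi(x)|$ to get $V_\varepsilon\subset W_s$.
Since $xV_s\subset V_r$, the component of $x$ in $V_r$ contains $xW_s$, and hence
contains $xV_\varepsilon=\pi^{-1}(\pi(x)B_\varepsilon)$. Thus each component of
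$V_r$ is the preimage of an open subset of $B_r$. These open sets partition the
connected ball $B_r$, so there is only one.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p:fill}
Let $r\leq\rho_2$. Then $\pi_n(V_r)=0$ for all $n\geq1$. Consequently, every
definable map $\partial\Delta^n\to V_r$ extends to a definable map
$\Delta^n\to V_r$.
\end{prop}

\begin{proof}
All homotopy groups are based at $e$. Let $k\geq 2$ and $s\leq\rho_k$, and let
$\iota:V_s\to V_{ks}$ be the inclusion. The map $p_k$ is the diagonal
$V_s\to (V_s)^k$ followed by the multiplication $(V_s)^k\to V_{ks}$, and the latter
restricts to $\iota$ on each factor. By (K1),
$$(p_k)_*(\alpha)=\iota_*(\alpha)^k=\iota_*(\alpha^k)
\qquad\text{for all }\alpha\in\pi_n(V_s).$$
By Lemma \ref{l:power}, $(p_k)_*$ is an isomorphism. The first equality shows that
$\iota_*$ is injective, and the second that it is surjective. Hence
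\begin{equation}\label{e:key}
\begin{array}{l}
\iota_*:\pi_n(V_s)\to\pi_n(V_{ks})\text{ is an isomorphism, and}\\[2pt]
\alpha\mapsto\alpha^k\text{ is an automorphism of }\pi_n(V_s).
\end{array}
\end{equation}
Taking $k=2$, we see that $\pi_n(V_r)$ is abelian, since squaring is a
homomorphism. We also see that it is isomorphic to $\pi_n(V_{r/2^j})$ for every $j$.
Given any $k$, choose $j$ with $r/2^j\leq\rho_k$ and apply (\ref{e:key}) again. It
follows that $\pi_n(V_r)$ is divisible.

Suppose that $n\geq1$ is least with $\pi_n(V_r)\neq0$. By (\ref{e:key}), the sets
$V_r$ and $V_{2r}$ have isomorphic homotopy groups. So, by Lemma \ref{l:connected}
and (K2), both maps in
$$\pi_n(V_r)\stackrel{\iota_*}{\longrightarrow}\pi_n(V_{2r})\longrightarrow
H_n(V_{2r})$$
are isomorphisms. Take a closed definable $D$ with $V_r\subset D\subset V_{2r}$. By
naturality of the Hurewicz map, the composite factors through $H_n(D)$. Hence
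$\pi_n(V_r)$ embeds in $H_n(D)$, and it is finitely generated by
Fact \ref{f:homology}. A finitely generated divisible abelian group is zero, a
contradiction. The last assertion follows from Lemma \ref{l:connected} and (K3).
\end{proof}

\begin{lema}\label{l:lift}
Let $q:X\to L$ be a standard map and $\varepsilon>0$. There is a definable map
$f:X\to G$ such that $d(\pi f(x),q(x))<\varepsilon$ for all $x\in X$.
\end{lema}

\begin{proof}
Choose $\delta>0$ with $2\delta\dim X<\min\{\varepsilon,\rho_2\}$. Cover $L$ by
finitely many closed balls of radius $\delta/4$. Apply (S1) to each of them and the
concentric open ball of radius $\delta/2$. This gives a finite cover of $X$ by
closed definable sets, on each of which any two values of $q$ are at distance less
than $\delta$. Triangulate $X$ compatibly with these sets, so that every closed
simplex lies in one of them.

We define $f$ on the $n$-skeleton by induction on $n$, with
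$d(\pi f(x),q(x))\leq2n\delta$ there. For a vertex $v$, choose any
$f(v)\in\pi^{-1}(q(v))$. Let $\sigma$ be a closed $n$-simplex with $n\geq1$, let $v$
be one of its vertices, and put $r=(2n-1)\delta<\rho_2$. For $x\in\partial\sigma$,
$$d(\pi f(x),\pi f(v))\leq d(\pi f(x),q(x))+d(q(x),q(v))<(2n-2)\delta+\delta=r.$$
So $x\mapsto f(v)^{-1}f(x)$ maps $\partial\sigma$ into $V_r$. By
Proposition \ref{p:fill} it extends to a definable map $u:\sigma\to V_r$. Put
$f(x)=f(v)u(x)$ on $\sigma$. Then $d(\pi f(x),q(v))<r$, and so
$d(\pi f(x),q(x))<r+\delta=2n\delta$. There are finitely many simplices, so the
resulting map is definable and continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ext}]
Let $\pi:G\to L$ and $\pi':H\to L$ be infinitesimal extensions, and let $\rho$ be
the smaller of their two constants $\rho_2$. By Lemma \ref{l:lift}, there are
definable maps $f:G\to H$ and $g:H\to G$ with
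$$d(\pi'f(x),\pi(x))<\rho/2\quad\text{and}\quad d(\pi g(y),\pi'(y))<\rho/2$$
for all $x\in G$ and $y\in H$. Then $d(\pi gf(x),\pi(x))<\rho$, so the definable map
$$u(x)=x^{-1}\cdot g(f(x))$$
takes $G$ into $V_\rho$. Triangulate $G$ and extend $u$ to the cone over the
triangulation: send the apex to $e$, and fill in the remaining simplices in order of
dimension using Proposition \ref{p:fill}. This yields a definable homotopy $u_t$
from $u$ to the constant map $e$. Then $(x,t)\mapsto x\cdot u_t(x)$ is a definable
homotopy from $g\circ f$ to $\id_G$. By symmetry, $f\circ g$ is definably homotopic
to $\id_H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $L=\LL(G)$. By Lemma \ref{l:examples} and Theorem \ref{t:ext}, $G$ is definably
homotopy equivalent to $L(R)$. Both sets are semialgebraic over $\RR$, and their
sets of real points are $G(\RR)$ and $L$. Apply Fact \ref{f:transfer} with $F=\RR$.
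\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
By Lemma \ref{l:examples} and Theorem \ref{t:ext}, $G$ and $H$ are definably
homotopy equivalent to $\LL(G)(R)$ and $\LL(H)(R)$ respectively. By
Fact \ref{f:transfer}, these two sets are definably homotopy equivalent if and only
if $\LL(G)$ and $\LL(H)$ are homotopy equivalent.
\end{proof}

Together, the two theorems also recover the application that motivated \cite{Ba}.

\begin{cor}
Every definably connected definably compact group $G$ satisfies
$\cat(G)^{\cR}=\cat(\LL(G))$.
\end{cor}

\begin{proof}
After transporting the group law along a triangulation, we may suppose that $G$ is
a polyhedron with rational vertices. Theorem \ref{t:cat} gives
$\cat(G)^{\cR}=\cat(G(\RR))$. The classical category is a homotopy invariant, so
this equals $\cat(\LL(G))$ by Theorem \ref{t:main}.
\end{proof}

\end{document}
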